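\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Integral and modular equivariant approximation]{Almost free homology: an integral and modular equivariant approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
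\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}

\begin{document}

\begin{abstract}
Kionke's equivariant approximation theorem describes the complex representations of a finite group $H$ in the homology of a normal tower of finite covers. We extend it to integer coefficients and prove a counterpart over every field. If the non-trivial elements of $H$ have centralizers of infinite index, then the homology is a free module over the group ring of $H$ up to an error of sublinear size. Over $\bbZ$ the normalized rank of the free summand converges to the $L^2$-Betti number divided by $|H|$. The theorems have versions for arbitrary $H$. They follow from an estimate for submodules of group algebras of finite groups, which is uniform in the field and has the optimal order in every positive characteristic.
\end{abstract}

\maketitle

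\section{Introduction}

An action of a finite group $H$ on a finite complex turns the homology into an $H$-module. With complex coefficients this module is determined by its character. With integral or modular coefficients traces say much less. Already for $|H|=2$ they cannot distinguish $\bbZ[H]$ from the sum of the trivial module and the sign module. In this article we study this finer module structure in towers of finite covers.

We fix the following data. Let $G$ be a group with a finite subgroup $H$. Let $X$ be a proper $G$-CW-complex with finitely many orbits of cells in each dimension, and write $c_p$ for the number of orbits of $p$-cells. Let $(\Gamma_n)$ be a \emph{tower} in $G$, that is, a decreasing sequence of normal subgroups of finite index with trivial intersection. L\"uck \cite{Luck} proved that the normalized rational Betti numbers of the spaces $X/\Gamma_n$ tend to the $L^2$-Betti numbers $b_p^{(2)}(X;G)$. Kionke introduced the $L^2$-multiplicities $m_p^{(2)}(\chi,X;G)$ and obtained an equivariant refinement.

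\begin{theorem}[Kionke {\cite[Theorem 1.2 and Section 5.2]{Kionke}}]\label{thm:Kionke}
For every $\chi\in\Irr(H)$,
\[
 \lim_{n\to\infty}\frac{m(\chi,H_p(X/\Gamma_n,\bbC))}{[G:\Gamma_n]}=m_p^{(2)}(\chi,X;G).
\]
If $[G:C_G(h)]=\infty$ for all $h\in H\setminus\{1\}$, then the limit equals $\frac{\chi(1)}{|H|}\,b_p^{(2)}(X;G)$.
\end{theorem}

The second assertion says that the complex homology is almost a free $\bbC[H]$-module. Our first result is that this is already true over $\bbZ[H]$.

\begin{theorem}\label{thm:integral}
Assume that $[G:C_G(h)]=\infty$ for all $h\in H\setminus\{1\}$. Then there are decompositions of $\bbZ[H]$-modules
\[
 H_p(X/\Gamma_n,\bbZ)\cong\bbZ[H]^{r_n}\oplus E_n
 \qquad\text{with}\qquad
 \lim_{n\to\infty}\frac{r_n}{[G:\Gamma_n]}=\frac{b_p^{(2)}(X;G)}{|H|}.
\]
The rank of $E_n$ is $o([G:\Gamma_n])$. For each $i\in\bbZ$ the Tate cohomology satisfies $\log|\widehat H^i(H,E_n)|=o([G:\Gamma_n])$.
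\end{theorem}

The last assertion takes the torsion into account, whose order can be exponential in the index \cite{AOS}. Theorem \ref{thm:integralGeneral} below is an integral version with no assumption on centralizers, in which the limits are $L^2$-multiplicities.

\medskip

Now let $k$ be any field. For finite dimensional $k[H]$-modules $W$ and $U$ we put $m_H(W,U)=\dim_k\Hom_{k[H]}(W,U)$. Consider the normal subgroup
\[
 H_0=\{\,h\in H \mid [G:C_G(h)]<\infty\,\}
\]
of $H$. Our main result says that asymptotically only the action of $H_0$ matters.

\begin{theorem}\label{thm:fields}
There is a sequence $\varepsilon_n\to0$, depending only on $G$, $H$ and the tower, such that the following holds for every field $k$ and every finite dimensional $k[H]$-module $W$. Put $U_n=H_p(X/\Gamma_n,k)$.
\begin{enumerate}
\item For all large $n$,
\[
 \Bigl|\,m_H(W,U_n)-\frac{m_{H_0}(W,U_n)}{[H:H_0]}\Bigr|\le\varepsilon_n\,c_p\dim(W)\,[G:\Gamma_n].
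\]
\item If $H_0=\{1\}$ and $n$ is large, then $U_n$ is the direct sum of a free $k[H]$-module and a module of dimension at most $\varepsilon_nc_p[G:\Gamma_n]$.
\item If $k$ has characteristic $q>0$ and $[\Gamma_n:\Gamma_{n+1}]$ is a power of $q$ for all large $n$, then $m_H(W,U_n)/[G:\Gamma_n]$ converges.
\end{enumerate}
\end{theorem}

The error term is explicit. If $H/H_0$ acts faithfully on $\Gamma_n/\Gamma_{n+1}$ for all large $n$, which can be arranged by passing to a subsequence, then one can take $\varepsilon_n=O(n^{-1/2})$. In a tower as in (3) one can take $\varepsilon_n=O((\log\kappa_n)^{-1/2})$. Here $\kappa_n$ is the least size of the conjugacy class in $G/\Gamma_n$ of an element of $H\setminus H_0$. The underlying estimate for finite groups, Theorem \ref{thm:finite}, has the optimal order in every positive characteristic (Example \ref{ex:sharp}).

Assertions (1) and (2) neither use nor prove convergence of the normalized Betti numbers over $k$. When $H_0=\{1\}$, they turn every approximation theorem for Betti numbers in a tower into an equivariant one.

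Theorem \ref{thm:Kionke} has been extended to Benjamini--Schramm convergent sequences by Kionke and Schr\"odl-Baumann \cite{KS}. L\"uck approximation has been extended to matrices over $\bbC[G]$ by Jaikin-Zapirain \cite{Jaikin}. Both results belong to characteristic zero. In positive characteristic there are approximation theorems for Betti numbers of amenable groups \cite{LLS}, of pro-$q$ towers \cite{BLLS} and of right-angled Artin groups \cite{AOS}, among others. Assertion (3) is the equivariant extension of the convergence statement in \cite[Theorem 1.6]{BLLS}. We know of no earlier result on the integral or modular $H$-module structure in general towers. Asymptotic freeness is a familiar phenomenon in another setting, that of symmetric powers of a modular representation \cite{Bryant}.

As an application we obtain an integral form of Kionke's result on Galois actions. It resembles the existence of a normal integral basis, but it needs no tameness assumption.

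\begin{corollary}\label{cor:SL2}
Let $F$ be a totally real Galois number field of degree $d$. Let $\Gamma\subseteq\SL_2(F)$ be a Galois stable arithmetic group with a tower $(\Gamma_n)$ of Galois stable subgroups. Then $H^d(\Gamma_n,\bbZ)$ has a free $\bbZ[\Gal(F/\bbQ)]$-summand of rank
\[
 \bigl(|\chi(\Gamma)|/d+o(1)\bigr)\,[\Gamma:\Gamma_n],
\]
where $\chi(\Gamma)\neq0$ is the Euler characteristic.
\end{corollary}

\subsection*{Methods}
Spectral measures are not available in positive characteristic. The only property of homology which we use is that it is a subquotient of a free module of bounded rank over the group algebra of a finite group $Q$.

To a submodule $M\le k[Q]^d$ and a subgroup $K\le Q$ we attach a filtration of $k[Q]$ and a number in $[0,1]$, its energy. The energy increases with $K$. Two nested subgroups of almost the same energy have almost the same filtration, and every long chain of subgroups contains such a pair. The filtration of the smaller group is then almost invariant under the normalizer of the larger one. This forces its terms to be almost induced from a proper subgroup of $H$, and we conclude by induction on $|H|$.

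Our filtrations are Harder--Narasimhan filtrations of modular lattices. Their interpretation as convex projections, which is the idea behind Proposition \ref{prop:energy}, is developed by Cornut \cite{Cornut}. A related construction for linear codes appears in \cite{Rand}. The pigeonhole argument for the energy is modelled on the proof of Szemer\'edi's regularity lemma. We prove what we need directly.

\subsection*{Organization of the article}\mbox{}

\noindent\ref{sec:defect}. \emph{Almost free modules.} We measure the distance of a module from being free and detect it by ranks.

\noindent\ref{sec:filtrations}. \emph{Filtrations of the group algebra.} We construct the filtrations and prove the energy inequality.

\noindent\ref{sec:finite}. \emph{Actions on finite groups.} We prove the estimate for finite groups and show that its order is optimal.

\noindent\ref{sec:main}. \emph{Main results and applications.} We deduce the theorems above and apply them to the cohomology of groups.

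\section{Almost free modules}\label{sec:defect}

Groups act from the left. In Sections \ref{sec:defect}--\ref{sec:finite} the field $k$ is arbitrary, all groups are finite and all modules are finite dimensional. The algebra $k[H]$ is self-injective, so a free submodule of a $k[H]$-module is a direct summand.

\begin{definition}
Let $f_H(U)$ be the largest rank of a free submodule of the $k[H]$-module $U$. The \emph{defect} of $U$ is $\df_H(U)=\dim U-|H|f_H(U)$.
\end{definition}

A module and its dual have the same defect. Splitting off a maximal free summand shows that
\begin{equation}\label{eq:invariants}
 \Bigl|\dim U^H-\frac{\dim U}{|H|}\Bigr|\le\df_H(U),
\end{equation}
and that $\df_H(\Ind_S^HV)\le[H:S]\df_S(V)$ for every subgroup $S\le H$ and every $k[S]$-module $V$.

\begin{lemma}\label{lem:exact}
For an exact sequence $0\to U'\to U\to U''\to0$ of $k[H]$-modules,
\begin{enumerate}
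\item $\df_H(U)\le\df_H(U')+\df_H(U'')$,
\item $\df_H(U'')\le\df_H(U)+(|H|-1)\df_H(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A free submodule of $U''$ lifts to $U$. Hence $f_H(U)\ge f_H(U')+f_H(U'')$, which is (1).

For (2), divide $U'$ and $U$ by a maximal free submodule of $U'$. By the Krull--Schmidt theorem this changes none of the defects. So we may assume that $\dim U'=\df_H(U')=:s$. Choose $F=k[H]^f\le U$ with $f=f_H(U)$. The space $F\cap U'$ projects injectively to the sum of at most $s$ of the $f$ summands of $F$. The sum of the remaining summands embeds into $U''$. Thus $f_H(U'')\ge f-s$, and (2) follows from $\dim U''=\dim U-s$.
\end{proof}

We write $\rk(a|U)$ for the rank of the linear map by which $a\in k[H]$ acts on $U$.

\begin{lemma}\label{lem:ranks}
Let $\rho$ be a real number. If $\rk(a|U)\ge\rho\,\rk(a|k[H])$ for all $a\in k[H]$, then $f_H(U)>\rho-1$.
\end{lemma}
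\begin{proof}
Put $f=f_H(U)$. Since $k[H]^{f+1}$ is not a summand of $U$, some indecomposable module $P$ has multiplicities $\mu$ in $U$ and $\nu$ in $k[H]$ with $\mu<(f+1)\nu$. Write $U=P^\mu\oplus U_1$ and $k[H]=P^\nu\oplus U_2$.

The algebra $k[H]$ does not act faithfully on $U_1\oplus U_2$. Otherwise it would embed into a power of this module as a direct summand, although $P$ is not a summand of such a power. Take $a\neq0$ which annihilates $U_1\oplus U_2$. Then $aP\neq0$, and the hypothesis gives $\mu\ge\rho\nu$. Hence $\rho<f+1$.
\end{proof}

\section{Filtrations of the group algebra}\label{sec:filtrations}

Let $Q$ be a finite group and $R=k[Q]$. The span of a subset $\Omega\subseteq Q$ is denoted by $k[\Omega]$. On subspaces of $R$ we use the metric
\[
 \dist(I,J)=\dim(I+J)-\dim(I\cap J).
\]

\subsection{Graded ideals}
Let $K\le Q$. A right ideal $I$ of $R$ is \emph{$K$-graded} if
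\[
 I=\bigoplus_{Ky\in K\backslash Q}I\cap k[Ky].
\]
Sums and intersections of $K$-graded right ideals are $K$-graded. If $I$ is $K$-graded, then it is $K'$-graded for all $K'\ge K$, and $gI$ is $gKg^{-1}$-graded for all $g\in Q$. Every right ideal $I$ satisfies $I\cap k[\Omega y]=(I\cap k[\Omega])y$ for $y\in Q$.

The next lemma says that an ideal which is almost graded for two subgroups is almost graded for their intersection, provided that the indices are bounded.

\begin{lemma}\label{lem:splitting}
Let $K,K'\le Q$, and suppose that $L=K\cap K'$ has index at most $e$ in both. Let $I$ be a $K$-graded and $J$ a $K'$-graded right ideal. Then
\[
 [Q:L]\dim(I\cap k[L])\ge\dim I-e^2\dist(I,J).
\]
\end{lemma}
\begin{proof}
Call two distinct right cosets of $K'$ adjacent if they meet a common right coset of $K$. Each coset has at most $e(e-1)$ neighbours. So we can colour the right cosets of $K'$ with $e^2$ colours in such a way that adjacent cosets have different colours. Let $\Omega_i$ be the union of the cosets of colour $i$.

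Let $\alpha$ and $\beta$ be the codimensions of $I\cap J$ in $I$ and in $J$, so that $\alpha+\beta=\dist(I,J)$. We have $J=\bigoplus_iJ\cap k[\Omega_i]$ and $\dim(I\cap k[\Omega_i])\ge\dim(J\cap k[\Omega_i])-\beta$. Hence
\[
 \sum_i\dim(I\cap k[\Omega_i])\ge\dim J-e^2\beta\ge\dim I-\alpha-e^2\beta .
\]
As $I$ is $K$-graded, $I\cap k[\Omega_i]$ is the direct sum of the spaces $I\cap k[\Omega_i\cap Ky]$. By the choice of the colouring, the non-empty sets $\Omega_i\cap Ky$ are exactly the right cosets of $L$, each occurring once. So the sum on the left equals $[Q:L]\dim(I\cap k[L])$.
\end{proof}

\subsection{The filtration attached to a subgroup}
For the rest of this section fix $d\ge1$ and a \emph{left} submodule $M\le R^d$. For a right ideal $I$ and $t\in[0,1]$ put
\[
 \deg I=\frac1d\dim(M\cap I^{\oplus d}),\qquad w_t(I)=\deg I-t\dim I .
\]
The degree is monotone, and $0\le\deg I\le\dim I$. Since $gM=M$, we have $\deg(gI)=\deg I$ for $g\in Q$. The dimension formula for subspaces gives
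\begin{equation}\label{eq:super}
 w_t(I+J)+w_t(I\cap J)\ge w_t(I)+w_t(J).
\end{equation}
The function $w_t$ takes finitely many values. By \eqref{eq:super}, the set of its maximizers among the $K$-graded right ideals is closed under sums.

\begin{definition}
Let $I_K(t)$ be the largest maximizer of $w_t$ among the $K$-graded right ideals.
\end{definition}

This definition is compatible with conjugation:
\begin{equation}\label{eq:conj}
 gI_K(t)=I_{gKg^{-1}}(t)\qquad(g\in Q).
\end{equation}
In particular, $I_K(t)$ is a left module for the normalizer of $K$.

\begin{lemma}\label{lem:HN}
The ideals $I_K(t)$ decrease with $t$, and
\begin{align}
 \int_0^1\dim I_K(t)\,dt&=\frac1d\dim M,\label{eq:mean}\\
 \int_0^1\deg I_K(t)\,dt&=\int_0^12t\dim I_K(t)\,dt.\label{eq:square}
\end{align}
Every $K$-graded right ideal $Y$ satisfies
\begin{equation}\label{eq:dominate}
 \deg Y\le\int_0^1\dim(Y\cap I_K(t))\,dt .
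\end{equation}
\end{lemma}
\begin{proof}
Let $s\le t$, $I=I_K(s)$ and $J=I_K(t)$. Then
\[
 w_s(I+J)-w_s(I)\ge w_s(J)-w_s(I\cap J)\ge w_t(J)-w_t(I\cap J)\ge0 .
\]
So $J\subseteq I$. In particular $t\mapsto I_K(t)$ is a step function.

Let $F_Y(t)$ be the maximum of $w_t(Z)$ over the $K$-graded right ideals $Z\subseteq Y$. This is a maximum of finitely many affine functions of $t$, with $F_Y(0)=\deg Y$ and $F_Y(1)=0$. For all but finitely many $t$, every maximizer $Z$ has $\dim Z=-F_Y'(t)$. For $Y=R$ we obtain
\[
 \deg I_K(t)-t\dim I_K(t)=F_R(t)=\int_t^1\dim I_K(s)\,ds .
\]
The value $F_R(0)=\deg R$ gives \eqref{eq:mean}, and integration over $t$ gives \eqref{eq:square}.

For general $Y$, let $Z$ be a maximizer for $F_Y(t)$. By \eqref{eq:super},
\[
 w_t(Z\cap I_K(t))\ge w_t(Z)+w_t(I_K(t))-w_t(Z+I_K(t))\ge w_t(Z).
\]
Hence $Z\cap I_K(t)$ is also a maximizer. Thus $-F_Y'(t)\le\dim(Y\cap I_K(t))$ for all but finitely many $t$, which proves \eqref{eq:dominate}.
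\end{proof}

\begin{corollary}\label{cor:compare}
If $H\le K$, then $\df_H(M)\le d\int_0^1\df_H(I_K(t))\,dt+|H|$.
\end{corollary}
\begin{proof}
Left multiplication by $a\in k[H]$ preserves each $k[Ky]$. So $Y=\{z\in R\mid az=0\}$ is a $K$-graded right ideal. The kernel of $a$ on $M$ has dimension $d\deg Y$, and its kernel on $I_K(t)$ is $Y\cap I_K(t)$. Subtracting \eqref{eq:dominate} from \eqref{eq:mean} yields
\[
 \rk(a|M)\ge d\int_0^1\rk(a|I_K(t))\,dt\ge\rho\,\rk(a|k[H]),
 \qquad \rho=d\int_0^1f_H(I_K(t))\,dt .
\]
By Lemma \ref{lem:ranks}, $f_H(M)>\rho-1$. Together with \eqref{eq:mean} this is the assertion.
\end{proof}

\subsection{Energy}
The \emph{energy} of $K$ with respect to $M$ is
\[
 \mathcal E(K)=\frac1{|Q|}\int_0^12t\dim I_K(t)\,dt\ \in[0,1].
\]

\begin{proposition}\label{prop:energy}
If $K\le K'\le Q$, then $\mathcal E(K)\le\mathcal E(K')$ and
\[
 \int_0^1\dist(I_K(t),I_{K'}(t))\,dt\le|Q|\sqrt{\mathcal E(K')-\mathcal E(K)} .
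\]
\end{proposition}
\begin{proof}
Any two flags in a finite dimensional vector space have a common adapted basis. So let $B$ be a basis of $R$ such that each $I_K(t)$ and each $I_{K'}(t)$ is spanned by a subset of $B$. For $b\in B$ the set $\{t\mid b\in I_K(t)\}$ is an initial interval of $[0,1]$. Let $u(b)$ be its length, and define $v(b)$ in the same way for $K'$. Then
\[
 \sum_bu(b)^2=|Q|\,\mathcal E(K),\qquad\sum_bv(b)^2=|Q|\,\mathcal E(K').
\]
Each $I_K(s)$ is $K'$-graded. So \eqref{eq:dominate} for $K'$ and \eqref{eq:square} for $K$ give
\[
 \sum_bu(b)v(b)=\int_0^1\!\!\int_0^1\dim(I_K(s)\cap I_{K'}(t))\,dt\,ds\ge\int_0^1\deg I_K(s)\,ds=|Q|\,\mathcal E(K).
\]
Therefore $\sum_b(u(b)-v(b))^2\le|Q|(\mathcal E(K')-\mathcal E(K))$. The integral in the statement equals $\sum_b|u(b)-v(b)|$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Actions on finite groups}\label{sec:finite}

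Let the finite group $H$ act by automorphisms on the finite group $N$. We write $N^h$ for the group of fixed points of $h$.

\begin{definition}\label{def:depth}
Let $\ell>0$ be real. The action has \emph{depth at least $\ell$} if one of the following conditions holds.
\begin{itemize}
\item[(a)] There is a descending series of $H$-stable normal subgroups of $N$ such that every $h\in H\setminus\{1\}$ acts non-trivially on at least $\ell$ of its factors.
\item[(b)] $N$ is a $q$-group for some prime $q$, and $[N:N^h]\ge q^\ell$ for all $h\in H\setminus\{1\}$.
\end{itemize}
\end{definition}

The prime in (b) need not be the characteristic of $k$.

\begin{theorem}\label{thm:finite}
Suppose that the action has depth at least $\ell$. Let $M$ be a $k[N\rtimes H]$-module whose restriction to $N$ is a subquotient of $k[N]^d$. Then
\[
 \df_H(M)\le\frac{8|H|^5}{\sqrt\ell}\;d\,|N| .
\]
\end{theorem}

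\subsection{Reduction to proper subgroups}
Put
\[
 \delta(N,H)=\sup\Bigl\{\frac{\df_H(M)}{d\,|N|\,|H|}\Bigm| d\ge1,\ M\le k[N\rtimes H]^d\text{ a left submodule}\Bigr\}.
\]
Then $\delta(N,H)\le1$ and $\delta(N,\{1\})=0$. For an $H$-stable normal subgroup $A$ of $N$, let $C(A)\le N$ be the preimage of the fixed point group $(N/A)^H$. It is $H$-stable, it contains $A$, and it normalizes the subgroup $AH$ of $N\rtimes H$.

\begin{proposition}\label{prop:step}
Let $r\ge1$, and let $N_0\ge N_1\ge\dots\ge N_r$ be $H$-stable normal subgroups of $N$. Suppose that the groups $C_j=C(N_j)$ decrease strictly. Then
\[
 \delta(N,H)\le\max_{1\le j\le r}\ \max_{S\lneq H}\ \delta(C_j,S)+\frac{3|H|^2}{\sqrt r}.
\]
\end{proposition}
\begin{proof}
Put $Q=N\rtimes H$, $e=|H|$ and $K_j=N_jH$. Let $M\le k[Q]^d$ be a left submodule. The energies $\mathcal E(K_j)$ decrease within $[0,1]$. So there is $j\ge1$ with $\mathcal E(K_{j-1})-\mathcal E(K_j)\le1/r$. By Proposition \ref{prop:energy}, the function $\Delta(t)=\dist(I_{K_j}(t),I_{K_{j-1}}(t))$ satisfies
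\begin{equation}\label{eq:Delta}
 \int_0^1\Delta(t)\,dt\le\frac{|Q|}{\sqrt r}.
\end{equation}
Choose $x\in C_{j-1}\setminus C_j$. The stabilizer $S\le H$ of $xN_j\in N/N_j$ is a proper subgroup. In $(N/N_j)\rtimes H$, an element $xhx^{-1}$ with $h\in H$ lies in $H$ only if it equals $h$. Hence
\[
 K_j\cap xK_jx^{-1}=N_jS .
\]
This group has index at most $e$ in $K_j$ and in $xK_jx^{-1}$.

Fix $t$, and write $I=I_{K_j}(t)$ and $I'=I_{K_{j-1}}(t)$. Since $x$ normalizes $K_{j-1}$, equation \eqref{eq:conj} gives $xI'=I'$. Consequently
\[
 \dist(I,xI)\le\dist(I,I')+\dist(xI',xI)=2\Delta(t).
\]
Lemma \ref{lem:splitting}, applied to $I$ and $xI$, yields
\begin{equation}\label{eq:almostGraded}
 [Q:N_jS]\dim(I\cap k[N_jS])\ge\dim I-2e^2\Delta(t).
\end{equation}

Put $T=C_j\rtimes S$ and $U=I\cap k[T]$. The group $C_jH$ normalizes $K_j$, so $I$ is a left $C_jH$-module. In particular $U$ is a left submodule of $k[T]$, and $\df_S(U)\le|T|\,\delta(C_j,S)$. As $I$ is a right ideal and $N_jS\le T$, we have $\dim U\ge[T:N_jS]\dim(I\cap k[N_jS])$. By \eqref{eq:almostGraded},
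\[
 [Q:T]\dim U\ge\dim I-2e^2\Delta(t).
\]

Let $h$ run through representatives of $H/S$, and let $y$ run through representatives of $C_jH\backslash Q$. The sets $hTy$ partition $Q$. Hence $I^\circ=\bigoplus_{y}\bigoplus_hhUy$ is a left $H$-submodule of $I$ of dimension $[Q:T]\dim U$. It is a sum of $[Q:C_jH]$ copies of $\Ind_S^HU$. So Lemma \ref{lem:exact}(1) gives
\[
 \df_H(I)\le[Q:T]\df_S(U)+\dim(I/I^\circ)\le|Q|\,\delta(C_j,S)+2e^2\Delta(t).
\]
We integrate over $t$ and use Corollary \ref{cor:compare} and \eqref{eq:Delta}:
\[
 \frac{\df_H(M)}{d|Q|}\le\delta(C_j,S)+\frac{2e^2}{\sqrt r}+\frac1{|N|}.
\]
Finally, $|N|\ge2^r\ge\sqrt r$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thm:finite}]
We first show, by induction on $e=|H|$, that depth at least $\ell$ implies
\begin{equation}\label{eq:delta}
 \delta(N,H)\le8e^3/\sqrt\ell .
\end{equation}
We may assume $e>1$. Since $\delta\le1$, we may also assume $\ell\ge2e^2$. Put $r=\lfloor\ell/(2e^2)\rfloor$, so that $r\ge\ell/(4e^2)$.

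\smallskip
\noindent\emph{Claim.} There are $N_0\ge\dots\ge N_r$ as in Proposition \ref{prop:step} such that the action of $H$ on each $C_j$ has depth at least $\ell/2$.

\smallskip
\noindent\emph{Case} (a). Let $A_0\ge A_1\ge\cdots$ be the given series. Let $i_1<\dots<i_r$ be the first $r$ indices $i$ for which $H$ acts non-trivially on $A_{i-1}/A_i$. Put $N_0=A_0$ and $N_j=A_{i_j}$. Then $N_{j-1}$ is contained in $C_{j-1}$ but not in $C_j$. The terms $A_i$ with $i\ge i_r$ are $H$-stable normal subgroups of every $C_j$. Each $h\neq1$ acts non-trivially on at least $\ell-r\ge\ell/2$ of their factors.

\smallskip
\noindent\emph{Case} (b). Let $N=A_0>A_1>\dots>A_s=\{1\}$ be an unrefinable series of $H$-stable normal subgroups. As $N$ is a $q$-group, each factor $A_{i-1}/A_i$ is central in $N/A_i$ and is a simple $\bbF_q[H]$-module. So it has order at most $q^e$. The non-empty fibres of the map
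\[
 C(A_{i-1})\longrightarrow\prod_{h\in H}A_{i-1}/A_i,\qquad g\longmapsto\bigl(g^{-1}h(g)A_i\bigr)_{h\in H},
\]
are right cosets of $C(A_i)$. Hence $[C(A_{i-1}):C(A_i)]\le q^{e^2}$.

Since $[C(A_0):C(A_s)]=[N:N^H]\ge q^\ell$, there are at least $r$ indices $i$ with $C(A_{i-1})\neq C(A_i)$. Let $i_1<\dots<i_r$ be the first $r$ of them, and put $N_0=N$ and $N_j=A_{i_j}$. Then $[N:C_j]\le q^{re^2}\le q^{\ell/2}$. For $h\neq1$ it follows that $[C_j:C_j^h]\ge|C_j|/|N^h|\ge q^{\ell/2}$. This proves the claim.

\smallskip
A lower bound on the depth passes to subgroups of $H$, and a proper subgroup has order at most $e/2$. So Proposition \ref{prop:step} and the induction hypothesis give
\[
 \delta(N,H)\le\frac{8(e/2)^3}{\sqrt{\ell/2}}+\frac{3e^2}{\sqrt{\ell/(4e^2)}}=\frac{(\sqrt2+6)e^3}{\sqrt\ell}.
\]
This proves \eqref{eq:delta}.

Now let $M$ be as in the theorem and put $Q=N\rtimes H$. Then $M$ is a quotient of $\Ind_N^Q(M|_N)$, which is a subquotient of $k[Q]^d$. So $M\cong M_2/M_1$ with submodules $M_1\le M_2\le k[Q]^d$. By Lemma \ref{lem:exact}(2), $\df_H(M)\le e\,\delta(N,H)\,d|Q|$. The theorem follows from \eqref{eq:delta}.
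\end{proof}

\subsection{Optimality}
The order $\ell^{-1/2}$ cannot be improved in any positive characteristic, under either condition of Definition \ref{def:depth}.

\begin{example}\label{ex:sharp}
Let $k$ have characteristic $q>0$. Put $m=q$ if $q$ is odd and $m=4$ if $q=2$. Let $H=\{1,h\}$ act on $N=(\bbZ/m)^\ell$ by inversion. Both (a) and (b) hold.

We have $k[N]=k[x_1,\dots,x_\ell]/(x_1^m,\dots,x_\ell^m)$, where the $1+x_i$ are the standard generators of $N$. Let $J$ be the augmentation ideal. As $h(x_i)\equiv-x_i \pmod{J^2}$, the element $h$ acts on $J^a/J^{a+1}$ by the scalar $(-1)^a$. So the defect of this module equals its dimension, which is the number of points of $\{0,\dots,m-1\}^\ell$ with coordinate sum $a$.

By Chebyshev's inequality, at least $\frac{11}{12}$ of all points have a coordinate sum within $m\sqrt\ell$ of the mean. This range contains at most $3m\sqrt\ell$ integers. Hence for some $a$
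\[
 \df_H(J^a/J^{a+1})\ge\frac{|N|}{4m\sqrt\ell}.
\]

Defects of this order also occur in homology. By Lemma \ref{lem:exact}(2), one of $J^a$ and $J^{a+1}$ has defect at least $|N|/(8m\sqrt\ell)$. Put $Q=N\rtimes H$. The dual $V$ of that module is a quotient of the self-dual permutation module $k[N]=k[Q/H]$. So it is the quotient of $k[Q]$ by a left ideal defined over $\bbF_q$. For $p\ge2$, take a wedge of $p$-spheres indexed by $Q$. Attach free orbits of $(p+1)$-cells along lifts to $\bbZ[Q]$ of generators of this ideal. The result is a finite $Q$-CW-complex $Y$ with one orbit of $p$-cells and $H_p(Y,k)\cong V$. The complex depends on $\ell$; we make no claim of optimality for a fixed complex and a fixed tower.
\end{example}

\section{Main results and applications}\label{sec:main}

We return to the data $G$, $H$, $H_0$, $X$ and $(\Gamma_n)$ of the introduction.

\subsection{The depth of a tower}
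For $h\in H_0$ the set of commutators $\{[g,h]\mid g\in G\}$ is finite. So it meets $\Gamma_n$ trivially for large $n$. As $\Gamma_n$ is normal, it then centralizes $h$. After discarding finitely many terms, we may thus assume that $\Gamma_1$ centralizes $H_0$. Then $\overline H=H/H_0$ acts on $N_n=\Gamma_1/\Gamma_n$ by conjugation.

If $\overline H$ is trivial, put $\varepsilon_n=0$. Otherwise let $\ell_n$ be the largest integer such that the action on $N_n$ has depth at least $\ell_n$, and put
\[
 \varepsilon_n=8|H|^5/\sqrt{\ell_n}.
\]
The next proof shows that this is defined for all large $n$.

\begin{lemma}\label{lem:tower}
We have $\varepsilon_n\to0$. Let $M$ be a $k[N_n\rtimes\overline H]$-module whose restriction to $N_n$ is a subquotient of $C_p(X/\Gamma_n,k)^w$. Then
\[
 \df_{\overline H}(M)\le\varepsilon_n\,c_p\,w\,[G:\Gamma_n].
\]
\end{lemma}
\begin{proof}
An element of $H\setminus H_0$ centralizes no $\Gamma_i$. The tower has trivial intersection and $H$ is finite. So for each $i$ there is $i'>i$ such that $\overline H$ acts faithfully on $\Gamma_i/\Gamma_{i'}$. Iterating this, we see that for every $\ell$ condition (a) of Definition \ref{def:depth} holds for all large $n$. Hence $\varepsilon_n\to0$.

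There are at most $c_p[G:\Gamma_1]$ orbits of $p$-cells under $\Gamma_1$. So Theorem \ref{thm:finite} applies with $d=wc_p[G:\Gamma_1]$.
\end{proof}

The two rates stated in the introduction come from conditions (a) and (b). For the second, discard further terms so that all $N_n$ are $q$-groups, and use that $[N_n:N_n^h]\ge\kappa_n/[G:\Gamma_1]$ for $h\in H\setminus H_0$.

\subsection{Approximation over arbitrary fields}
\begin{proof}[Proof of Theorem \ref{thm:fields}]
The space $M=\Hom_{k[H_0]}(W,U_n)$ is a module for $N_n\rtimes\overline H$. Here $N_n$ acts through $U_n$, and $h\in H$ acts by $\varphi\mapsto h\varphi h^{-1}$. As an $N_n$-module, $M$ embeds into $U_n^{\dim W}$. So Lemma \ref{lem:tower} applies with $w=\dim W$. Since $\dim M=m_{H_0}(W,U_n)$ and $\dim M^{\overline H}=m_H(W,U_n)$, assertion (1) follows from \eqref{eq:invariants}. Assertion (2) is Lemma \ref{lem:tower} for $M=U_n$.

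For (3) it suffices, by (1), to prove that $m_{H_0}(W,U_n)/[G:\Gamma_n]$ converges. The stabilizers of cells of dimension at most $p+1$ are finite and fall into finitely many conjugacy classes. After discarding more terms, we may assume that $\Gamma_1$ acts freely on the $(p+1)$-skeleton and that all $N_n$ are $q$-groups.

Let $C_\bullet$ be the cellular chain complex of this skeleton over $k$. It consists of finitely generated free $k[\Gamma_1]$-modules, and $k[H_0]$ acts on it by $k[\Gamma_1]$-linear chain maps. Choose a presentation $k[H_0]^b\to k[H_0]^a\to W\to0$. It identifies $\Hom_{k[H_0]}(W,U_n)$ with the kernel of a map $U_n^a\to U_n^b$. This map is induced by a $k[\Gamma_1]$-linear chain map $C_\bullet^a\to C_\bullet^b$ which does not depend on $n$.

For a chain map $\psi\colon D_\bullet\to D'_\bullet$ of complexes of finite dimensional vector spaces, consider
\[
 \Psi\colon D_p\oplus D'_{p+1}\to D_{p-1}\oplus D'_p,\qquad(x,y)\mapsto(\partial x,\ \psi x+\partial'y).
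\]
Projecting the image of $\Psi$ to $D_{p-1}$ shows that $\rk H_p(\psi)=\rk\Psi-\rk\partial_p-\rk\partial'_{p+1}$. The dimension of $H_p(D_\bullet)$ is likewise an integer combination of ranks. Consequently $m_{H_0}(W,U_n)$ is a fixed integer combination of the ranks, on $\Gamma_n$-coinvariants, of finitely many fixed maps between finitely generated free $k[\Gamma_1]$-modules.

Each of these ranks converges after normalization, by the argument of \cite[Lemma 4.1]{BLLS}. Indeed, let $V$ be the cokernel of such a map. The ring $k[\Gamma_n/\Gamma_{n+1}]$ is local. So Nakayama's lemma gives $\dim V_{\Gamma_{n+1}}\le[\Gamma_n:\Gamma_{n+1}]\dim V_{\Gamma_n}$. Thus $\dim V_{\Gamma_n}/[G:\Gamma_n]$ is non-increasing, and (3) follows.
\end{proof}

The same estimate compares the Betti numbers of the normal covers with those of certain non-normal ones.

\begin{corollary}
Suppose that $G$ acts freely on $X$ and that $H_0=\{1\}$. Then for every field $k$
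\[
 \lim_{n\to\infty}\Bigl(\frac{b_p(X/\Gamma_nH,k)}{[G:\Gamma_nH]}-\frac{b_p(X/\Gamma_n,k)}{[G:\Gamma_n]}\Bigr)=0 .
\]
\end{corollary}
\begin{proof}
For large $n$ we have $H\cap\Gamma_n=\{1\}$, and $H$ acts freely on $Y=X/\Gamma_n$. The transfer identifies $C_\bullet(Y/H,k)$ with $C_\bullet(Y,k)^H$. So the spaces of cycles satisfy $Z_i(Y/H)\cong Z_i(Y)^H$. By Lemma \ref{lem:tower} and \eqref{eq:invariants},
\[
 \dim Z_i(Y/H)=\dim Z_i(Y)/|H|+o([G:\Gamma_n]).
\]
Now use $b_p=\dim Z_p+\dim Z_{p+1}-\dim C_{p+1}$.
\end{proof}

\subsection{Integral approximation}
A \emph{lattice} is a module which is finitely generated and free over $\bbZ$. We need Swan's theorem \cite[Theorem A]{Swan}: a finitely generated projective module over the integral group ring of a finite group is the direct sum of a free module and a module isomorphic to a left ideal.

\begin{lemma}\label{lem:Swan}
Let $S$ be a finite group, $\Lambda$ a $\bbZ[S]$-lattice and $s\ge1$ an integer. Suppose that $f_S(\Lambda/q\Lambda)\ge s$ for all primes $q$. Then $\Lambda$ has a free direct summand of rank $s-1$.
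\end{lemma}
\begin{proof}
By the Chinese remainder theorem there is a homomorphism $\bbZ[S]^s\to\Lambda$ which is injective modulo every prime dividing $2|S|$. It is injective, and the index $m$ of its image in the saturation $P$ of the image is prime to $|S|$.

Multiplication by $m$ on $P$ factors through $\bbZ[S]^s$. Multiplication by $|S|$ factors through the free module $\bbZ[S]\otimes_\bbZ P$. Hence the identity of $P$ factors through a free module, and $P$ is projective.

As $\Lambda/P$ is a lattice, the $\bbZ$-dual $\Lambda^*$ maps onto the projective module $P^*$. This map splits, so $P$ is a direct summand of $\Lambda$. Since $P$ has $\bbZ$-rank $s|S|$, Swan's theorem gives the assertion.
\end{proof}

\begin{theorem}\label{thm:integralGeneral}
Let $L_n$ be the quotient of $H_p(X/\Gamma_n,\bbZ)$ by its torsion subgroup, and let $W$ be a $\bbZ[H]$-lattice of $\bbZ$-rank $w$. For large $n$ there are decompositions of $\bbZ[H/H_0]$-modules
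\[
 \Hom_{\bbZ[H_0]}(W,L_n)\cong\bbZ[H/H_0]^{r_n}\oplus E'_n
\]
with $\rk_\bbZ E'_n\le\varepsilon_nc_pw[G:\Gamma_n]+|H|$. Moreover,
\[
 \lim_{n\to\infty}\frac{r_n}{[G:\Gamma_n]}=\sum_{\chi\in\Irr(H)}m(\chi,W\otimes\bbC)\;m_p^{(2)}(\chi,X;G).
\]
\end{theorem}
\begin{proof}
Put $\Lambda=\Hom_{\bbZ[H_0]}(W,L_n)$. As before, this is a module for $N_n\rtimes\overline H$. As an $N_n$-module it is a saturated sublattice of $L_n^w$. In turn, $L_n$ is a quotient of the lattice of cycles, which is saturated in $C_p(X/\Gamma_n,\bbZ)$.

Saturated inclusions stay injective modulo a prime $q$. So $\Lambda/q\Lambda$ is an $N_n$-subquotient of $C_p(X/\Gamma_n,\bbF_q)^w$. By Lemma \ref{lem:tower}, its defect is at most $\varepsilon_nc_pw[G:\Gamma_n]$ for every $q$. Let $s=\min_qf_{\overline H}(\Lambda/q\Lambda)$. Lemma \ref{lem:Swan} gives the decomposition with $r_n=\max(s-1,0)$.

The rank of $\Lambda^{\overline H}$ lies between $r_n$ and $r_n+\rk_\bbZ E'_n$. It equals $m_H(W\otimes\bbC,H_p(X/\Gamma_n,\bbC))$. So the limit is given by Theorem \ref{thm:Kionke}.
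\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Put $A_n=H_p(X/\Gamma_n,\bbZ)$. Apply Theorem \ref{thm:integralGeneral} with $H_0=\{1\}$ and $W=\bbZ$. The surjection $A_n\to L_n\to\bbZ[H]^{r_n}$ splits, and its kernel $E_n$ has the same rank as $E'_n$. The limit of $r_n/[G:\Gamma_n]$ is identified by the second assertion of Theorem \ref{thm:Kionke}.

It remains to bound $\widehat H^i(H,E_n)\cong\widehat H^i(H,A_n)$. This is a finite group annihilated by $|H|$. So it suffices to show that its reduction modulo $q$ has dimension $o([G:\Gamma_n])$ for each prime $q$ dividing $|H|$.

Let $A_n[q]$ be the kernel of multiplication by $q$. This multiplication factors as $A_n\to qA_n\to A_n$. The long exact sequences of the two factors bound the dimension in question by
\[
 \dim\widehat H^{i+1}(H,A_n[q])+\dim\widehat H^i(H,A_n/qA_n).
\]
By the universal coefficient theorem, $A_n[q]$ is a quotient of $H_{p+1}(X/\Gamma_n,\bbF_q)$, and $A_n/qA_n$ is a submodule of $H_p(X/\Gamma_n,\bbF_q)$. By Lemma \ref{lem:tower}, both have defect $o([G:\Gamma_n])$.

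Free $\bbF_q[H]$-modules have trivial Tate cohomology. Computing with a fixed complete resolution of finite type therefore gives $\dim\widehat H^i(H,U)\le c\,\df_H(U)$ for every finite $\bbF_q[H]$-module $U$, where $c$ depends only on $H$ and $i$. This completes the proof.
\end{proof}

\subsection{Applications to the cohomology of groups}
\begin{corollary}\label{cor:groups}
Let $\Gamma$ be a group of type $F_{p+1}$. Let a finite group $H$ act on $\Gamma$ by automorphisms with $[\Gamma:\Gamma^h]=\infty$ for all $h\neq1$. Let $(\Gamma_n)$ be a tower of $H$-stable subgroups of $\Gamma$.
\begin{enumerate}
\item Both $H_p(\Gamma_n,\bbZ)$ and $H^p(\Gamma_n,\bbZ)$ have a free $\bbZ[H]$-summand of rank
\[
 \bigl(b_p^{(2)}(\Gamma)/|H|+o(1)\bigr)\,[\Gamma:\Gamma_n].
\]
\item Both $H_p(\Gamma_n,k)$ and $H^p(\Gamma_n,k)$ have defect $o([\Gamma:\Gamma_n])$, uniformly in the field $k$.
\end{enumerate}
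\end{corollary}
\begin{proof}
We follow \cite[Section 5.5]{Kionke}. The group $G=\Gamma\rtimes H$ is of type $F_{p+1}$, the $\Gamma_n$ form a tower in $G$, and $H_0=\{1\}$. Let $X$ be a cocompact $(p+1)$-skeleton of a contractible free $G$-CW-complex. In degree $p$ the homology of $X/\Gamma_n$ is that of $\Gamma_n$, with its natural action of $H$.

We have $[G:\Gamma_n]=|H|[\Gamma:\Gamma_n]$ and $b_p^{(2)}(X;G)=b_p^{(2)}(\Gamma)/|H|$. So the statements on homology follow from Theorems \ref{thm:integral} and \ref{thm:fields}. Over a field, cohomology is dual to homology. Over $\bbZ$, it maps onto $\Hom(H_p(\Gamma_n,\bbZ),\bbZ)$, and hence onto the dual of the free summand.
\end{proof}

\begin{example}
Let $\Gamma$ be the right-angled Artin group of a finite flag complex $L$, and let $H$ be any finite subgroup of $\Aut(\Gamma)$. Roots in $\Gamma$ are unique, as $\Gamma$ is residually torsion-free nilpotent. So a non-trivial automorphism cannot fix a subgroup of finite index pointwise, and Corollary \ref{cor:groups} applies.

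By \cite[Theorem 1]{AOS}, the numbers $b_p(\Gamma_n,k)/[\Gamma:\Gamma_n]$ converge to the reduced Betti number $\widetilde b_{p-1}(L,k)$ in every tower and over every field. For every $H$-stable tower and every finite dimensional $k[H]$-module $W$ we conclude that
\[
 \lim_{n\to\infty}\frac{m_H(W,H_p(\Gamma_n,k))}{[\Gamma:\Gamma_n]}=\frac{\dim W}{|H|}\;\widetilde b_{p-1}(L,k).
\]
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:SL2}]
It is shown in \cite[Section 5.6]{Kionke} that $\Gamma$ is of type $F_\infty$, that every non-trivial Galois automorphism has a fixed point group of infinite index, and that $b_d^{(2)}(\Gamma)=|\chi(\Gamma)|>0$. Now apply Corollary \ref{cor:groups}(1).
\end{proof}

\subsection{Epilogue: sequences which are not towers}
Over $\bbC$, Kionke also treats relative Farber sequences, whose members need be neither nested nor normal. We have not extended this version. Our argument requires normality. It uses nestedness only to make the depth grow, and by condition (b) this is unnecessary for quotients of prime power order. For arbitrary sequences of normal subgroups one would need a positive answer to the following question.

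\begin{question}
Fix a finite group $H$. Does $\delta(N,H)$ tend to zero as $\min_{h\neq1}[N:N^h]$ tends to infinity, where $N$ ranges over all finite groups with an action of $H$?
\end{question}

The simple groups of Lie type of bounded rank are a natural test case, as Theorem \ref{thm:finite} gives no information for them.

\begin{thebibliography}{99}

\bibitem{AOS} G.~Avramidi, B.~Okun and K.~Schreve, \emph{Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. \textbf{226} (2021), 711--723.

\bibitem{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. \textbf{8} (2014), 311--329.

\bibitem{Bryant} R.~M.~Bryant, \emph{Symmetric powers of representations of finite groups}, J. Algebra \textbf{154} (1993), 416--436.

\bibitem{Cornut} C.~Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, arXiv:1703.08047.

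\bibitem{Jaikin} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. \textbf{29} (2019), 464--538.

\bibitem{Kionke} S.~Kionke, \emph{Characters, $L^2$-Betti numbers and an equivariant approximation theorem}, Math. Ann. \textbf{371} (2018), 405--444; arXiv:1702.02599.

\bibitem{KS} S.~Kionke and M.~Schr\"odl-Baumann, \emph{Equivariant Benjamini--Schramm convergence of simplicial complexes and $\ell^2$-multiplicities}, arXiv:1905.05658.

\bibitem{LLS} P.~Linnell, W.~L\"uck and R.~Sauer, \emph{The limit of $\bbF_p$-Betti numbers of a tower of finite covers with amenable fundamental groups}, Proc. Amer. Math. Soc. \textbf{139} (2011), 421--434.

\bibitem{Luck} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{Rand} H.~Randriambololona, \emph{Harder--Narasimhan theory for linear codes}, arXiv:1609.00738.

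\bibitem{Swan} R.~G.~Swan, \emph{Induced representations and projective modules}, Ann. of Math. (2) \textbf{71} (1960), 552--578.

\end{thebibliography}
\end{document}
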